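\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Fiber cones of secant varieties of rational normal scrolls are Cohen--Macaulay}
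\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fiber cone of any secant variety of any rational normal scroll is a normal Cohen--Macaulay domain, over an arbitrary field. In characteristic zero it has rational singularities. As applications, we find its dimension and its set-theoretic equations, and we give a sharp bound for its regularity and for the reduction number. We also show that, without the balanced hypothesis, these fiber cones need not be defined by quadrics.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove that the fiber cones of all secant varieties of all rational normal scrolls are normal and Cohen--Macaulay. Suppose that an ideal $I$ in a polynomial ring $R$ over a field $\KK$ is generated by forms of a single degree. Its \emph{fiber cone} $\calF(I)=\bigoplus_{m\ge0} I^m\otimes_R\KK$ is isomorphic to the subalgebra generated by these forms. It is therefore the coordinate ring of the image of the rational map that they define, while the \emph{Rees algebra} $\bigoplus_{m\ge0} I^m$ describes the graph.

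For the ideals of the scrolls themselves, much is known. Conca, Herzog and Valla \cite{CHV} treated balanced scrolls by means of Sagbi bases. For arbitrary scrolls, Bruns, Conca and Varbaro \cite{BCV} proved that all powers of the ideal have linear resolutions, and Sammartano \cite{Sam} found quadratic Gr\"obner bases for both blow-up algebras. Lin and Shen \cite{LS1} shelled the resulting initial complex, and so proved that the fiber cone is Cohen--Macaulay. Ramkumar and Sammartano \cite{RS} extended this to both blow-up algebras, for all ideals of maximal minors of two-row linear matrices of the expected codimension.

For the secant varieties, the results known to us require the scroll to be balanced. In that case Nam \cite{Nam} showed that the Rees algebra is a normal Cohen--Macaulay Koszul domain. Lin and Shen \cite{LS2} then showed that the fiber cone is normal and Cohen--Macaulay, and computed its regularity.

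Let us fix the notation. Consider the scroll $\calS_{n_1,\dots,n_d}$, with coordinates $x_{i,j}$ for $1\le i\le d$ and $0\le j\le n_i$. It is \emph{balanced} if the $n_i$ differ by at most one. For $r\ge2$, put $e_i=n_i-r+1$ and
\[
\bfX=(\bfX_1\mid\cdots\mid\bfX_d),\qquad
\bfX_i=\begin{pmatrix}
x_{i,0}&x_{i,1}&\cdots&x_{i,e_i}\\
\vdots&\vdots&&\vdots\\
x_{i,r-1}&x_{i,r}&\cdots&x_{i,n_i}
\end{pmatrix}.
\]
The ideal $I=I_r(\bfX)$ of maximal minors defines the closure of the union of the spans of $r-1$ points of the scroll \cite{CJ,DeP}. The case $r=2$ is the scroll itself. A block with $e_i<0$ has no columns and does not affect $\calF(I)$, so we discard such blocks. The numbers of columns and of variables are then
\[
c=\sum_{i=1}^d(e_i+1)\qquad\text{and}\qquad N=c+(r-1)d .
\]
We assume that $c\ge r$, which means that $I\ne0$.

Our main result, Theorem~\ref{thm:main}, says that $\calF(I)$ is normal and Cohen--Macaulay, with no restriction on $r$, on the $n_i$, or on $\KK$. The earlier proofs rest on quadratic Gr\"obner bases. These are no longer available, since for every $r\ge3$ there is a scroll for which $\calF(I)$ has a minimal relation of degree $r$ (Proposition~\ref{prop:degree-r}).

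Instead, we multiply $\bfX$ on the left by a generic matrix. The variety so obtained is the image of a vector bundle over a smooth Quot scheme of graded $\KK[s,t]$-modules, and we apply Kempf's method of collapsing \cite{Kem,Wey}. The smoothness of this Quot scheme is an analogue of a theorem of Maclagan and Smith \cite{MS}. Our vanishing lemma is modeled on Jiang's Borel--Weil--Bott theorem for Grassmannians of two-term complexes \cite{Jia}. Related vanishing theorems for Quot schemes on $\PP^1$ appear in \cite{MOS}, and in \cite{Lin}, where they are applied to splitting loci. The versions that we need are proved below.

We do not determine whether the Rees algebra is Cohen--Macaulay for $r\ge3$, nor whether $\calF(I)$ is $F$-rational in every positive characteristic.

\section{Cohen--Macaulayness of the fiber cones of secant varieties}

This section contains the proof of the following theorem.

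\begin{Theorem}\label{thm:main}
Let $\KK$ be any field, let $r\ge2$, and let $I=I_r(\bfX)$ be as above. Then $\calF(I)$ is a normal Cohen--Macaulay domain. If $\KK$ has characteristic zero, then $\calF(I)$ has rational singularities.
\end{Theorem}

The formation of $\calF=\calF(I)$ commutes with field extensions, and these properties descend. So we may assume that $\KK$ is algebraically closed.

Let $S=\KK[s,t]$. For $j\ge0$, put
\[
C_j=\bigoplus_{i=1}^d S_{e_i-j},\qquad p_j=\dim C_j,\qquad C=C_0 .
\]
A point $x$ of $\KK^N$ is a collection of linear forms $x_i\colon S_{n_i}\to\KK$, where $x_i(s^{n_i-j}t^j)=x_{i,j}$. The matrix $\bfX(x)$ represents the map
\[
S_{r-1}\to C^*,\qquad f\mapsto\Bigl(v\mapsto\sum_i x_i(fv_i)\Bigr).
\]
Let $V$ be the closure, in the Grassmannian $G$ of $r$-dimensional subspaces of $C^*$, of the set of row spaces of the matrices $\bfX(x)$ of rank $r$. Then $\calF$ is the homogeneous coordinate ring of $V$ in the Pl\"ucker embedding. Write $\calL$ for the tautological subbundle on $G$, so that $\calO(1)=\det\calL^*$.

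For $b\ge1$, let $\calY_b\subseteq\Hom(\KK^b,C^*)$ be the closure of the set of products $g\,\bfX(x)$. Here $g$ runs over the $b\times r$ matrices, which we view as $b$-tuples of forms in $S_{r-1}$. Let $A_b$ be the coordinate ring of $\calY_b$, a standard graded quotient of $\KK[Y]=\Sym(\KK^b\otimes C)$. If $V_b^+$ denotes the total space of $\calL^{\oplus b}$ over $V$, we have a proper surjective map
\[
\pi_b\colon V_b^+\to\calY_b .
\]
For $b\ge r$ it is an isomorphism over the locus of matrices of rank $r$.

A matrix $Y\in\Hom(\KK^b,C^*)$ is a collection of linear forms $Y_i$ on the graded pieces $S^b_{e_i}$ of the free module $S^b$. It defines maps
\[
Y^{(j)}\colon S^b_j\to C_j^*,\qquad w\mapsto\Bigl(v\mapsto\sum_iY_i(v_iw)\Bigr)\qquad(j\ge0).
\]
Concretely, the rows of $Y^{(j)}$ are the $j+1$ blockwise shifts of each row of $Y$. The theorem will follow from two propositions.

\begin{Proposition}\label{prop:A}
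Let $b\ge1$ and put $h_j=\min\{b(j+1),\,r+j\}$.
\begin{enumerate}[\upshape(a)]
\item As a set, $\calY_b=\{Y\mid \rank Y^{(j)}\le h_j\text{ for all }j\ge0\}$.
\item The ring $A_b$ is normal and Cohen--Macaulay. In characteristic zero it has rational singularities.
\item The Hilbert function of $A_b$ does not depend on $\KK$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{prop:V}
The variety $V$ is normal and Cohen--Macaulay. Moreover:
\begin{enumerate}[\upshape(a)]
\item for $m\ge0$, we have $H^0(V,\calO(m))=\calF_m$ and $H^i(V,\calO(m))=0$ for $i>0$;
\item for $b\ge1$, we have $H^0(V_b^+,\calO)=A_b$ and $H^i(V_b^+,\calO)=0$ for $i>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\KK$ has characteristic zero. The $\SL_r$-invariants of a generic $r\times c$ matrix are generated by its maximal minors. The maximal minors of $g\bfX$ are those of $\bfX$ multiplied by $\det g$. Hence $\calF\cong A_r^{\SL_r}$ by linear reductivity. By Proposition~\ref{prop:A}(b) and Boutot's theorem \cite{Bou}, $\calF$ has rational singularities. In particular, it is normal and Cohen--Macaulay.

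Now let $\KK$ be arbitrary. We may assume that $\dim V>0$. By Proposition~\ref{prop:V}, $\calF$ is the section ring of the normal variety $V$, so it is normal. To prove that it is Cohen--Macaulay, it remains to show that $H^i(V,\calO(-b))=0$ for $i<\dim V$ and $b\ge1$. By Serre duality, this is the statement
\begin{equation}\label{eq:kodaira}
H^i(V,\omega_V(b))=0\qquad\text{for } i>0 \text{ and } b\ge1 .
\end{equation}

Put $\delta_b=\dim V+br-\dim A_b$. Both $V_b^+$ and $A_b$ are Cohen--Macaulay. So Proposition~\ref{prop:V}(b) and Grothendieck duality for $\pi_b$ show that $H^i(V_b^+,\omega_{V_b^+})$ is $\omega_{A_b}$ for $i=\delta_b$, and is zero otherwise. This identification respects the grading. The sheaf $\omega_{V_b^+}$ is the pullback of $\omega_V(b)$, generated in degree $br$. Taking the component of degree $br$, we obtain
\begin{equation}\label{eq:omega}
H^i(V,\omega_V(b))\cong
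\begin{cases}
[\omega_{A_b}]_{br},&\text{if } i=\delta_b,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
The Hilbert function of the Cohen--Macaulay ring $A_b$ determines $\dim A_b$ and the Hilbert function of $\omega_{A_b}$. Also, $\dim V=\dim A_r-r^2$. By Proposition~\ref{prop:A}(c), the dimension of $H^i(V,\omega_V(b))$ is therefore independent of $\KK$. Since \eqref{eq:kodaira} holds in characteristic zero by the first paragraph, it holds over every field.
\end{proof}

The rest of the section proves the two propositions. We first construct the Quot schemes and establish a vanishing lemma on them. We then treat $A_b$, and finally pass to $V$.

\subsection{Graded Quot schemes}

In this subsection and the next, $b\ge1$ is fixed and $h=(h_0,\dots,h_\ell)$ is any sequence of positive integers for which the numbers
\[
\kappa_0=b-h_0,\qquad \kappa_j=2h_{j-1}-h_{j-2}-h_j\quad(1\le j\le \ell)
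\]
are nonnegative. Here $h_{-1}=0$. Let $Q_j$ be the scheme of graded quotient modules $M_0\oplus\dots\oplus M_j$ of $S^b/S^b_{>j}$ with $\dim M_a=h_a$. We use the same letters $M_a$ for the universal bundles, and we set $M_{-1}=0$.

The scheme $Q_0$ is a Grassmannian. For $j\ge1$, let $\Gr_j\to Q_{j-1}$ be the Grassmann bundle of rank $h_j$ quotients $M_j$ of $M_{j-1}\otimes S_1$. Then $Q_j\subseteq\Gr_j$ is the zero scheme of the composite
\begin{equation}\label{eq:section}
M_{j-2}\longrightarrow M_{j-1}\otimes S_1\longrightarrow M_j,
\end{equation}
where the first map is $w\mapsto sw\otimes t-tw\otimes s$.

\begin{Lemma}\label{lem:quot}
The scheme $Q_j$ is smooth, projective and connected, of dimension $\sum_{a\le j}h_a\kappa_a$. The section \eqref{eq:section} is regular, and $\omega_{Q_j}\cong\bigotimes_{a\le j}(\det M_a)^{u_a}$, where
\[
u_j=-\kappa_j-h_j,\qquad u_{j-1}=-\kappa_{j-1}+2h_j-h_{j-1},\qquad u_a=-\kappa_a+\kappa_{a+2}\quad(a\le j-2).
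\]
\end{Lemma}

\begin{proof}
After choosing bases of the $M_a$, a point of $Q_j$ consists of a surjection $\KK^b\to M_0$ and of maps $s_a,t_a\colon M_a\to M_{a+1}$ whose images span $M_{a+1}$. These satisfy the equations
\[
s_{a+1}t_a-t_{a+1}s_a=0\qquad(0\le a\le j-2).
\]
We claim that the differential of these equations is surjective. Under the trace pairing, a linear form vanishing on its image is a family of maps $\psi_a\colon M_{a+2}\to M_a$. Varying $t_a$ and $s_a$ gives
\[
\psi_as_{a+1}=s_{a-1}\psi_{a-1},\qquad \psi_at_{a+1}=t_{a-1}\psi_{a-1}\qquad(0\le a\le j-2),
\]
where the right-hand sides are zero for $a=0$. The images of $s_{a+1}$ and $t_{a+1}$ span $M_{a+2}$, so $\psi_a=0$ by induction on $a$. This proves the claim.

Thus $Q_j$ is smooth of the expected dimension, and \eqref{eq:section} is regular. The fibers of $Q_j\to Q_{j-1}$ are Grassmannians of quotients of the cokernel of $M_{j-2}\to M_{j-1}\otimes S_1$. They are nonempty because $\kappa_j\ge0$. Hence $Q_j$ is connected. Finally, adjunction gives
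\[
\omega_{Q_j/Q_{j-1}}\cong(\det M_j)^{-2h_{j-1}+h_{j-2}}\otimes(\det M_{j-1})^{2h_j}\otimes(\det M_{j-2})^{-h_j}.
\]
Together with $\omega_{Q_0}\cong(\det M_0)^{-b}$, this yields the exponents $u_a$.
\end{proof}

The construction makes sense over $\mathbb Z$, and the proof shows that the resulting scheme is smooth over $\mathbb Z$.

\subsection{A vanishing lemma}

For a dominant weight $\nu$ of a general linear group, let $\nabla_\nu$ be the induced (Schur) module and $\Delta_\nu$ the Weyl module. For example, $\nabla_{(a)}=\Sym^a$. A module over a product of general linear groups is \emph{good} if it has a filtration whose factors are external tensor products of modules $\nabla_\nu$. We use four standard facts, valid in every characteristic.

\begin{enumerate}[(F1)]
\item Tensor products of good modules are good, and so are their restrictions to Levi subgroups \cite[II.4]{Jan}. In particular, $\nabla_\nu(U\oplus U)$ is a good $\GL(U)$-module.

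\item The module $\Sym^a(U\otimes W)$ has a natural filtration with factors $\nabla_\lambda U\otimes\nabla_\lambda W$, and $\bigwedge^a(U\otimes W)$ has one with factors $\Delta_\lambda U\otimes\nabla_{\lambda'}W$. Here $\lambda$ runs over the partitions of $a$, and $\lambda'$ is the conjugate partition \cite{ABW}.

\item Let $\gamma$ be the projection from the Grassmann bundle of rank $n$ quotients $M$ of a bundle $E$ of rank $n+u$. If $\nu_n\ge-u$, then $\nabla_\nu M$ has no higher direct images under $\gamma$. Its direct image is $\nabla_\nu E$ if $\nu_n\ge0$, and is zero otherwise. This follows from Kempf's vanishing theorem \cite[II.4.5]{Jan}. Indeed, the corresponding line bundle on the flag bundle of $M$ is dominant if $\nu_n\ge0$, and otherwise has degree $\nu_n\in[-u,-1]$ on the fibers of a $\PP^u$-bundle.

\item Every homogeneous polynomial $\GL(U)$-module of degree $i\ge1$ is a quotient of a direct sum of tensor products of divided powers $D^{a_1}U\otimes\dots\otimes D^{a_q}U$ with $\sum a_l=i$. These are the projective generators for the Schur algebra. Each of them has a right resolution of length at most $i-1$ by direct sums of tensor products of exterior powers. This comes from the bar complexes
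\[
0\to D^aU\to U^{\otimes a}\to\dots\to\textstyle\bigwedge^aU\to0
\]
of the exterior algebra, which have length $a-1$.
\end{enumerate}

A module over $\prod_{a\le j}\GL_{h_a}$ gives a vector bundle on $Q_j$, by evaluation on $M_0,\dots,M_j$. Call this bundle \emph{admissible} if the module is good and, for each $a$, all its $\GL_{h_a}$-weights have entries at least $-\kappa_a$. By (F1), tensoring with a good polynomial module preserves admissibility.

\begin{Lemma}\label{lem:vanishing}
\begin{enumerate}[\upshape(a)]
\item An admissible bundle $U$ on $Q_j$ has no higher cohomology.
\item Let $W_0,\dots,W_j$ be finite-dimensional vector spaces, and let $0\le m\le\kappa_0$. Then the natural map
\begin{multline*}
H^0\Bigl(Q_0,(\det M_0)^{-m}\otimes\Sym\bigl(\textstyle\bigoplus_a M_0\otimes S_a\otimes W_a\bigr)\Bigr)\\
\longrightarrow H^0\Bigl(Q_j,(\det M_0)^{-m}\otimes\Sym\bigl(\textstyle\bigoplus_a M_a\otimes W_a\bigr)\Bigr)
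\end{multline*}
is surjective. For $m=0$, the source is a quotient of $\Sym(\bigoplus_aS^b_a\otimes W_a)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We use induction on $j$. The case $j=0$ is (F3). For $j\ge1$, resolve $\calO_{Q_j}$ on $\Gr_j$ by the Koszul complex of \eqref{eq:section}, with terms $K_i=\bigwedge^i(M_{j-2}\otimes M_j^*)$. We claim that
\begin{equation}\label{eq:koszul}
H^q(\Gr_j,K_i\otimes U)=0\qquad\text{for } q\ge\max\{i,1\}.
\end{equation}

By (F2), $K_i$ is filtered by the bundles $\Delta_\lambda M_{j-2}\otimes\nabla_{\lambda'}(M_j^*)$, where $\lambda$ is a partition of $i$ with at most $h_{j-2}$ parts. The weights of $\nabla_{\lambda'}(M_j^*)$ have entries at least $-h_{j-2}$. Hence $\nabla_{\lambda'}(M_j^*)\otimes U$ is filtered by bundles $U'\otimes\nabla_\nu M_j$, where $U'$ is admissible on $Q_{j-1}$ and
\[
\nu_{h_j}\ge-h_{j-2}-\kappa_j=-(2h_{j-1}-h_j).
\]
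This is exactly the range of (F3). So $K_i\otimes U$ has no higher direct images on $Q_{j-1}$. By (F1), its direct image is filtered by bundles $\Delta_\lambda M_{j-2}\otimes U''$ with $U''$ admissible. For $i=0$, the claim follows from the induction hypothesis.

For $i\ge1$, it suffices to show that $H^q(Q_{j-1},P\otimes U'')=0$ for $q\ge i$ and every homogeneous polynomial module $P$ of degree $i$ in $M_{j-2}$. If $P$ is a tensor product of divided powers, this follows from the resolution in (F4) and the induction hypothesis. A general $P$ is a quotient of a sum of such modules, and the kernel is again polynomial of degree $i$. Descending induction on $q$ completes the proof of \eqref{eq:koszul}.

It follows from \eqref{eq:koszul} that $U$ has no higher cohomology on $Q_j$. It also follows that $H^0(\Gr_j,U)\to H^0(Q_j,U)$ is surjective.

(b) Let $j\ge1$ and put $U'=(\det M_0)^{-m}\otimes\Sym(\bigoplus_{a<j}M_a\otimes W_a)$. Consider the map
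\[
H^0\bigl(Q_{j-1},U'\otimes\Sym(M_{j-1}\otimes S_1\otimes W_j)\bigr)\longrightarrow H^0\bigl(\Gr_j,U'\otimes\Sym(M_j\otimes W_j)\bigr).
\]
Filter the second symmetric algebra on each side as in (F2). All the factors have no higher cohomology. By (F3), the map induced on the sections of each factor either is bijective or has zero target. So the displayed map is surjective, and it remains so after restriction to $Q_j$.

Repeating this step, we descend to $Q_0$. The map that we obtain factors through the multiplications $S_1^{\otimes a}\to S_a$. The last assertion follows from the same filtration argument for the Grassmannian $Q_0$.
\end{proof}

\subsection{The rings $A_b$}

From now on, $h_j=\min\{b(j+1),r+j\}$ and $\ell=\max\{r,e_1,\dots,e_d\}$. The sequence $0,h_0,h_1,\dots$ is concave and $h_0\le b$, so all the $\kappa_j$ are nonnegative.

Let $Z(h)$ be the total space of $\bigoplus_iM_{e_i}^*$ over $Q_\ell$. It is smooth and connected. It parametrizes the pairs $(M,Y)$ such that each $Y_i$ factors through $M_{e_i}$, or equivalently, each $Y^{(j)}$ factors through $M_j$.

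We record an extension property, valid for any sequence with nonnegative $\kappa_j$.
\begin{enumerate}[(E)]
\item Suppose that $M\in Q_j$, that $Y^{(a)}$ factors through $M_a$ for $a\le j$, and that $\rank Y^{(j+1)}\le h_{j+1}$. Then $M$ extends to a point of $Q_{j+1}$ such that $Y^{(j+1)}$ factors through $M_{j+1}$.
\end{enumerate}
Indeed, $Y^{(j+1)}$ factors through the cokernel of $M_{j-1}\to M_j\otimes S_1$. This cokernel has dimension at least $h_{j+1}$, so it has a suitable quotient.

\begin{Lemma}\label{lem:image}
The image of the proper map $Z(h)\to\Hom(\KK^b,C^*)$ is $\calY_b$. For $b\ge2$, we have $\dim Q_\ell=br-1$.
\end{Lemma}

\begin{proof}
For general $g\in S_{r-1}^b$, the submodule $J_g$ of $S(r-1)$ generated by the entries of $g$ has Hilbert function $h$. This is clear for $b=1$ and for $b\ge r$. In the remaining cases the upper bound $h$ is attained by $b$ monomials, including $s^{r-1}$ and $t^{r-1}$, whose exponents are spaced as evenly as possible.

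We claim that the modules $J_g$ are dense in $Q_\ell$. If $b=1$, then $Q_\ell$ is a point. Let $b\ge2$, and let $j_0\le r-1$ be the least $j$ with $b(j+1)>r+j$. All the $\kappa_j$ vanish, except possibly
\[
\kappa_{j_0}=b(j_0+1)-(r+j_0)\qquad\text{and}\qquad\kappa_{j_0+1}=r+j_0-1-bj_0 .
\]
By Lemma~\ref{lem:quot},
\[
\dim Q_\ell=(r+j_0)\kappa_{j_0}+(r+j_0+1)\kappa_{j_0+1}=br-1 .
\]
On the other hand, a general $g$ is determined up to a scalar by its Koszul syzygies, which lie in $S^b_{r-1}$. So the $J_g$ form a family of dimension $br-1$, and the claim follows.

A linear form on $[J_g]_{e_i}\subseteq S_{n_i}$ extends to a linear form $x_i$ on $S_{n_i}$. Hence the fiber of $Z(h)$ over $J_g$ consists exactly of the matrices $g\,\bfX(x)$. This proves the lemma.
\end{proof}

The variety $Z(h)$ will give normality. For the Cohen--Macaulay property we need a second model, whose dualizing sheaf is admissible. It is obtained by stopping where the increasing sequence $h_j$ crosses the decreasing sequence $p_j$. Since $h_0\le c=p_0$, we may put
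\[
k=\max\{j\mid h_j\le p_j\}.
\]
Let $T$ be the total space over $Q_k$ of the dual of $\bigl(\bigoplus_{e_i<k}M_{e_i}\bigr)\oplus(M_k\otimes C_k)$. The map
\begin{equation}\label{eq:theta}
M_{k-1}\otimes C_{k+1}\to M_k\otimes C_k,\qquad w\otimes v\mapsto sw\otimes tv-tw\otimes sv,
\end{equation}
defines a section of $(M_{k-1}\otimes C_{k+1})^*$ on $T$. Let $Z'$ be its zero scheme. In view of the exact sequences
\[
0\to S_{k-1}\otimes S_{a-1}\to S_k\otimes S_a\to S_{k+a}\to0,
\]
$Z'$ is the closed subscheme of $Q_k\times\Hom(\KK^b,C^*)$ on which $Y^{(j)}$ factors through $M_j$ for all $j\le k$.

\begin{Lemma}\label{lem:Zprime}
The scheme $Z'$ is integral, the section defining it is regular, and its image in $\Hom(\KK^b,C^*)$ is $\calY_b$. The sheaf $\omega_{Z'}$ is the pullback of an admissible line bundle on $Q_k$.
\end{Lemma}

\begin{proof}
Put $h'_j=h_j$ for $j\le k$, and $h'_{k+a}=(a+1)h_k-ah_{k-1}$ for $a\ge0$. The numbers $\kappa_j$ attached to $h'$ vanish for $j>k$. By concavity, $h'_j\ge h_j>p_j$ for $j>k$. So (E) shows that both forgetful maps $Z(h)\to Z'$ and $Z(h')\to Z'$ are surjective. The first shows that $Z'$ is irreducible with image $\calY_b$. The second shows that
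\begin{equation}\label{eq:dim}
\dim Z'\le\dim Z(h')=\dim Q_k+\sum_ih'_{e_i}=\dim T-h_{k-1}p_{k+1}.
\end{equation}
Hence the section is regular, and equality holds in \eqref{eq:dim}.

The map \eqref{eq:theta} must be injective on the fibers over a dense open subset of $Q_k$, since otherwise $\dim Z'$ would be larger. Over this subset, $Z'$ is a vector bundle. So $Z'$ is a generically reduced local complete intersection, and it is therefore reduced.

By adjunction, $\omega_{Z'}$ is the pullback of
\[
\omega_{Q_k}\otimes\Bigl(\bigotimes_{e_i<k}\det M_{e_i}\Bigr)\otimes(\det M_k)^{p_k}\otimes(\det M_{k-1})^{-p_{k+1}}.
\]
We read off the exponents from Lemma~\ref{lem:quot}. That of $\det M_k$ is $-\kappa_k+(p_k-h_k)\ge-\kappa_k$. That of $\det M_{k-1}$ is at least
\[
-\kappa_{k-1}+2h_k-h_{k-1}-p_{k+1}\ge-\kappa_{k-1}+h_{k+1}-p_{k+1}>-\kappa_{k-1}.
\]
For $a\le k-2$, the exponent of $\det M_a$ is at least $-\kappa_a+\kappa_{a+2}\ge-\kappa_a$.
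\end{proof}

\begin{Lemma}\label{lem:B}
For $0\le m\le\kappa_0$, put $B_m=H^0(Z',(\det M_0)^{-m})$. Then $B_0=A_b$, and each $B_m$ is either zero or a maximal Cohen--Macaulay $A_b$-module. Moreover, $\dim A_b=\dim Z'$, and the natural map
\[
H^0\bigl(Q_0,(\det M_0)^{-m}\otimes\Sym(M_0\otimes C)\bigr)\to B_m
\]
is surjective.
\end{Lemma}

\begin{proof}
The Koszul complex of $Z'$ in $T$ has terms $\bigwedge^i(M_{k-1}\otimes C_{k+1})$. These are direct sums of tensor products of exterior powers of $M_{k-1}$, so they are good and polynomial. Let $U$ be an admissible line bundle on $Q_k$. By Lemma~\ref{lem:vanishing}(a), $U$ has no higher cohomology on $Z'$, and $H^0(T,U)\to H^0(Z',U)$ is surjective.

Take $U=(\det M_0)^{-m}$ and apply Lemma~\ref{lem:vanishing}(b). On $Z'$, the linear functions coming from $M_0\otimes S_k\otimes C_k$ depend only on their images in $M_0\otimes C$. This gives the asserted surjectivity. For $m=0$, we find that $\KK[Y]\to B_0$ is surjective. Since $Z'$ is reduced with image $\calY_b$, we get $B_0=A_b$.

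By Lemma~\ref{lem:Zprime}, the line bundle $\omega_{Z'}\otimes(\det M_0)^m$ is also admissible, so it has no higher cohomology. Grothendieck duality for the proper map $Z'\to\Hom(\KK^b,C^*)$ now gives
\[
\operatorname{Ext}^i_{\KK[Y]}(B_m,\KK[Y])=0\qquad\text{for } i\ne bc-\dim Z'.
\]
Thus $B_m$ is zero or Cohen--Macaulay of dimension $\dim Z'$. In particular, this applies to $B_0=A_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Part (a) follows from Lemma~\ref{lem:image} and (E). By Lemmas~\ref{lem:vanishing} and~\ref{lem:image},
\begin{equation}\label{eq:Zh}
H^0(Z(h),\calO)=A_b\qquad\text{and}\qquad H^i(Z(h),\calO)=0\quad\text{for } i>0 .
\end{equation}
Since $Z(h)$ is smooth and connected, $A_b$ is normal. It is Cohen--Macaulay by Lemma~\ref{lem:B}. In characteristic zero, a variety has rational singularities if its structure sheaf is the derived direct image of the structure sheaf of a smooth variety under a proper map \cite[Theorem 1]{Kov}. This proves (b).

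By \eqref{eq:Zh}, the dimension of $[A_b]_a$ is the Euler characteristic of $\Sym^a(\bigoplus_iM_{e_i})$ on $Q_\ell$. Since $Q_\ell$ is smooth and projective over $\mathbb Z$, this number does not depend on $\KK$. This proves (c).
\end{proof}

\subsection{Passing to the Grassmannian}

The idea is to take $b$ so large that Serre vanishing applies on $V_b^+$, and then to dualize.

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Fix $m\ge0$ and take $b>r+m$. Then $h_0=r$ and $m\le\kappa_0$. Let $\calY^\circ\subseteq\calY_b$ be the locus of matrices of rank $r$, which we also regard as an open subset of $V_b^+$. Its complement has codimension $b-r+1\ge2$ in $V_b^+$. So its complement in $\calY_b$ has codimension at least two as well. The map $\calY^\circ\to V$ is smooth and surjective. By Proposition~\ref{prop:A}, $V$ is therefore normal and Cohen--Macaulay.

On the part of $Z'$ lying over $\calY^\circ$, the matrix $Y$ identifies $M_0$ with the pullback of $\calL$. Since $B_0=A_b$, the projection formula shows that $B_m$ restricts to $\calO(m)$ on $\calY^\circ$. Both $B_m$ and its dual $B_m^\vee=\Hom_{A_b}(B_m,\omega_{A_b})$ are maximal Cohen--Macaulay. Sections of maximal Cohen--Macaulay sheaves extend across subsets of codimension two, so
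\[
B_m=H^0(V_b^+,\calO(m))\qquad\text{and}\qquad B_m^\vee=H^0(V_b^+,\omega_{V_b^+}(-m)).
\]

Next we claim that, if $b$ is large enough, the groups
\[
H^i(V_b^+,\omega_{V_b^+}(-m))=H^i\bigl(V,\omega_V(b-m)\otimes\Sym(\calL^*\otimes\KK^b)\bigr)
\]
vanish for $i>0$. To see this, resolve $\omega_V$ on $G$ by direct sums of line bundles $\calO(-a)$. Choose $b$ so that $b-m\ge a$ for every $a$ occurring in the first $\dim G+1$ terms. By (F2) and (F3), the bundle $\calO(u)\otimes\Sym(\calL^*\otimes\KK^b)$ has no higher cohomology on $G$ when $u\ge0$. The claim follows.

Grothendieck duality for the birational map $\pi_b$ now gives
\begin{equation}\label{eq:flip}
R\Gamma(V_b^+,\calO(m))\cong R\Hom_{A_b}(B_m^\vee,\omega_{A_b})=B_m .
\end{equation}
For $m=0$, this is (b) for all large $b$. For a smaller value of $b$, take the direct summand of degree zero in the extra rows.

For any $m$, the sheaf $\calO(m)$ on $V$ is a direct summand of the direct image of $\calO_{V_b^+}(m)$. So \eqref{eq:flip} gives the vanishing in (a).

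It remains to find $H^0(V,\calO(m))$. The isomorphism $\det M_0\to\det\calL$ has degree $r$ in $Y$. Hence $H^0(V,\calO(m))$ is the component of degree $rm$ of $B_m=H^0(Z',(\det M_0)^{-m})$. By Lemma~\ref{lem:B}, it is a quotient of
\[
H^0\bigl(Q_0,(\det M_0)^{-m}\otimes\Sym^{rm}(M_0\otimes C)\bigr).
\]
Filter the symmetric power by (F2). Among the partitions $\lambda$ of $rm$ with at most $r$ parts, only $\lambda=(m^r)$ has $\lambda_r\ge m$. By (F3), no other factor has sections. The factor indexed by $(m^r)$ is the subbundle spanned by the products of $m$ maximal minors. Thus $H^0(V,\calO(m))$ is spanned by products of Pl\"ucker coordinates, and so it equals $\calF_m$.
\end{proof}

\section{Applications of the Cohen--Macaulay property}

We keep the notation of Section 2, with $\KK$ algebraically closed. We begin with the equations and the dimension of the fiber cone. For $L\in G$, let $L^{(j)}\subseteq C_j^*$ be the image of $Y^{(j)}$, where $Y$ is any matrix with row space $L$.

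\begin{Corollary}\label{cor:dim}
As a set, $V=\{L\in G\mid\dim L^{(j)}\le r+j\text{ for all }j\ge1\}$. The analytic spread of $I$ is
\[
\dim\calF(I)=
\begin{cases}
N,&\text{if } c>r+d,\\
r(c-r)+1,&\text{if } r\le c\le r+d.
\end{cases}
\]
\end{Corollary}

\begin{proof}
The first statement is Proposition~\ref{prop:A}(a) for $b=r$. If $c\le r+d$, then $p_j\le p_1=c-d\le r$ for $j\ge1$, and so $V=G$.

If $c>r+d$, take $b=r+1$. Then $k\ge1$ and $h'=h$. By \eqref{eq:dim} and Lemmas~\ref{lem:image} and~\ref{lem:B}, we have $\dim A_b=br-1+N$. Since $\pi_b$ is birational, $\dim V=N-1$.
\end{proof}

When $c\le r+d$, the fiber cone is the coordinate ring of a Grassmannian, and its invariants are classical. In the remaining range we have the following bounds for the $\mathbf a$-invariant, the regularity and the reduction number $\operatorname{r}(I)$.

\begin{Theorem}\label{thm:reg}
If $c>r+d$, then
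\[
\mathbf a(\calF(I))\le-\lceil N/r\rceil\qquad\text{and}\qquad \operatorname{r}(I)=\reg\calF(I)\le N-\lceil N/r\rceil .
\]
\end{Theorem}

\begin{proof}
Since $\calF$ is Cohen--Macaulay of dimension $N$, we have $\operatorname{r}(I)=\reg\calF=N+\mathbf a(\calF)$; see \cite[Section 3]{LS1}. It suffices to show that $H^0(V,\omega_V(b))\ne0$ implies $br\ge N$. Multiplying by sections of $\calO(1)$ and using $r<N$, we need only treat $b\ge1$.

By \eqref{eq:omega}, we then have $\delta_b=0$ and $[\omega_{A_b}]_{br}\ne0$. Hence
\[
br-1+N=\dim A_b\le\dim Z(h)\le br-1+\sum_ih_{e_i}\le br-1+N .
\]
So $\dim Z(h)=\dim A_b$, and $Z(h)$ is a vector bundle of rank $N$ over $Q_\ell$. By \eqref{eq:Zh} and duality, $\omega_{A_b}=H^0(Z(h),\omega_{Z(h)})$. This module is zero in degrees less than $N$. Therefore $br\ge N$.
\end{proof}

These bounds are sharp. By \cite[Theorem 3.1]{LS2}, they are attained by every balanced scroll with $c\ge2r+d$.

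The fiber cone is Koszul when $r=2$ \cite{Sam} and when the scroll is balanced \cite{Nam,LS2}. Unlike the Cohen--Macaulay property, this does not persist in general.

\begin{Proposition}\label{prop:degree-r}
Let $r\ge3$, and consider the scroll of type $(r-1,\dots,r-1,4r-3)$, where $r-1$ occurs $r-2$ times. Then the defining ideal of $\calF(I)$ has a minimal generator of degree $r$. In particular, the fiber cone of the variety of secant lines to $\calS_{2,9}$ is not defined by quadrics.
\end{Proposition}

\begin{proof}
The matrix $\bfX$ consists of $r-2$ generic columns and a Hankel block $\mathbf H$ with $3r-1$ columns. Grade the minors by the number of generic columns that they use. Let $\calF'$ be the subalgebra generated by the minors that use all $r-2$ of them. Since this is the top degree, setting the other Pl\"ucker variables equal to zero maps the defining ideal of $\calF$ onto that of $\calF'$. It is enough to find a minimal relation of degree $r$ for $\calF'$.

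Up to a common factor, the generators of $\calF'$ are the $2$-minors of $g\mathbf H$, where the two rows of $g$ span the left kernel of the generic columns. So $\calF'$ is the algebra generated by the $2$-minors on the variety $\calY_2$ attached to $\mathbf H$. Here $p_j=3r-1-j$ for $j\le 3r-1$. The only nontrivial condition in Proposition~\ref{prop:A}(a) is the one for $j=r-1$. It is the vanishing of the $2r\times2r$ determinant $\varphi=\det Y^{(r-1)}$.

Write $Y=(y_{\alpha,j})$, with $\alpha=1,2$ and $0\le j\le3r-2$. The variable $y_{2,3r-2}$ occurs exactly once in $Y^{(r-1)}$. Its cofactor is nonzero, as we see by setting $y_{1,r-1}=y_{2,2r-2}=1$ and all other variables equal to zero. Thus $\varphi$ is nonzero and is not a proper power. Since $\calY_2$ is irreducible, $\varphi$ generates its ideal.

The polynomial $\varphi$ is $\SL_2$-invariant of degree $2r$, so it is a form of degree $r$ in the Pl\"ucker coordinates. Consequently, $\calF'$ is the quotient of the coordinate ring of the Grassmannian of $2$-planes in $\KK^{3r-1}$ by a single nonzero form of degree $r$. This form is a minimal relation.
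\end{proof}

\begin{Remark}
For $r=2$, the Rees algebra is Cohen--Macaulay \cite{RS}. In characteristic zero it also has rational singularities, as a quick consequence of \cite{BCV}. Let $\widetilde\PP$ be the blow-up of $\PP^{N-1}$ along the smooth scroll, with hyperplane class $H$ and exceptional divisor $E$. Since $I^m$ has a linear resolution, for $j,m\ge0$ the line bundle $\calO(jH+m(2H-E))$ has space of sections $[I^m]_{2m+j}$ and no higher cohomology. Now apply \cite[Theorem 1]{Kov} to the total space of $\calO(-H)\oplus\calO(E-2H)$ over $\widetilde\PP$.

For $r\ge3$, our method would require Quot schemes of free modules with generators in the two degrees $1-r$ and $0$. The proof of Lemma~\ref{lem:quot} does not apply to these. We do not know whether the Rees algebra is always normal and Cohen--Macaulay in that case.
\end{Remark}

\end{document}
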